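\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Equilibrium initial correlation always affects open system
dynamics:\\ a sum rule and an optimal lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an open system prepared by a local operation from joint
thermal equilibrium with its bath. In solvable dephasing models the
initial correlation can make two identical system states evolve apart.
We prove that this happens for every Hamiltonian, at any coupling
strength, and within the thermal time $\hbar\beta$. For an explicit
pair of preparations the trace distance grows from zero to at least
$\cC/\ln(\beta\cE/\cC)$, where $-\ln(1-\cC)$ is the R\'enyi-$1/2$
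mutual information and $\cE$ is the correlation energy. The
preparations use one auxiliary copy of the system, which is not needed
for a qubit, and the bound does not depend on the dimension of the
system or the bath. It follows from an exact sum rule that gives $\cC$
as a time integral of the local signal. For a large logarithm the
prefactor improves to $\pi/2$, which we show to be optimal. In an Ohmic
boson bath no pulse or feedback control removes the logarithm.
\end{abstract}
\maketitle

\section{Introduction}

An open system is described by a dynamical map when it starts in a
product state with a fixed state of its bath \cite{open}. In the
laboratory, however, the system has often been in contact with the bath
for a long time before it is prepared. The two then share a correlated
Gibbs state, and the later state of the system need not be a function
of its initial state \cite{pechukas,modi,paz}.

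This effect is best understood for pure dephasing. Morozov, Mathey and
R\"opke solved the case of a qubit in a boson bath \cite{morozov}. Gao
treated both boson and spin baths, with and without bang-bang pulses
\cite{gao}. In that work the correlation enters through a phase
function $\Theta(t)$, and the trace distance between two initially
equal qubit states acquires a value proportional to $|\sin\Theta(t)|$.
Other studies cover many two-level systems \cite{chaudhry}, further
spin baths \cite{majeed} and two qubits under pulses \cite{shahid}. Wang
and Clerk related a phase of this kind to the response function of a
Gaussian or weakly coupled bath \cite{wang}.

For a general Hamiltonian, Laine, Piilo and Breuer proved that the
growth of the trace distance is bounded from \emph{above} by the
initial correlation \cite{laine}. An observed growth therefore proves
that correlation was present. As they pointed out, the absence of
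growth proves nothing, and later witnesses are one-sided in the same
way \cite{gessner,ringbauer,abunada}. Sargolzahi showed that each
correlated state is detected under \emph{some} joint unitary, but also
that a given interacting Hamiltonian can leave a correlation undetected
at all times \cite{sargolzahi}. For a random evolution the signal
vanishes as the bath becomes large \cite{review}. To our knowledge, no
general lower bound is known for the evolution that the system actually
undergoes.

In this paper we prove such a bound for equilibrium correlation. We
replace the phase function of Ref.~\cite{gao} by a local signal defined
for any Hamiltonian, and show that its weighted time integral gives the
amount of correlation exactly. From this we derive a converse of the
inequality of Ref.~\cite{laine}. We then show that its time scale, its
power of the correlation, its logarithm and its asymptotic constant are
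all optimal.

The argument draws on three earlier ideas. The quantum regression
hypothesis is known to conflict with exact thermal equilibrium
\cite{talkner,ford}. The Fisher and skew informations of a thermal
state are integrals of a response function \cite{hauke,shitara}. Skew
informations of local observables can be used to quantify correlation
\cite{luo}. Our sum rule is a time-domain form of the relation of
Shitara and Ueda \cite{shitara}. The new step is to apply it to the
swap of the system with a copy. The skew information then determines a
mutual information, and the response function becomes the exact
difference between two runs with the same initial local state.

Section II introduces the models and the measures of correlation.
Section III describes the preparations and what they give without
correlation. The sum rule and the lower bound are derived in Sec.~IV.
Section V treats solvable examples and proves optimality, and Sec.~VI
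concludes.

\section{Models and measures of correlation}

A system $S$ of finite dimension $d$ and a bath $B$ have the
Hamiltonian and equilibrium state ($\hbar=1$, $0<\beta<\infty$)
\begin{equation}
H=H_S+H_B+H_{\rm int},\qquad \rho=e^{-\beta H}/Z .
\end{equation}
The marginals of $\rho$ are $\rho_S$ and $\rho_B$, and $\rho_S$ is
invertible. We assume only that $Z$ is finite and that $\rho$ and
$\rho_S\otimes\rho_B$ have finite mean energy. The bath may have
infinite dimension, and it may exchange energy with the system.

The pure dephasing models of Ref.~\cite{gao} are the special cases
\begin{align}
H&=\omega_0S_z+\sum_\pm\proj{\pm}\otimes h^\pm,\label{deph}\\
h^\pm&=\sum_k\Big[\omega_ka_k^\dagger a_k
 \pm\frac{g_k}{2}(a_k^\dagger+a_k)\Big]\quad\text{(bosons)},\nonumber\\
h^\pm&=\frac12\sum_k(\omega_k\sigma_k^z\pm g_k\sigma_k^x)
 \quad\text{(spins)},\nonumber
\end{align}
with $2S_z|\pm\rangle=\pm|\pm\rangle$. We return to them in Sec.~V.

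Write $D(\rho_1,\rho_2)=\frac12\|\rho_1-\rho_2\|_1$ for the trace
distance and $\chi=\rho-\rho_S\otimes\rho_B$ for the correlated part of
the state. We use three quantities,
\begin{align}
\delta&=\tfrac12\|\chi\|_1,\\
\cC&=1-\max_{\sigma_B}
 \big(\Tr\sqrt\rho\sqrt{\rho_S\otimes\sigma_B}\big)^2,\label{Cdef}\\
\cE&=-\Tr[H\chi],
\end{align}
where the maximum is over bath states. The first is the measure of
Ref.~\cite{laine}. The second vanishes only for a product state, and
$-\ln(1-\cC)$ is the Petz--R\'enyi mutual information of order $1/2$
\cite{hayashi}. Both count classical as well as quantum correlation.
The third is the energy needed to remove the correlation at fixed
marginals. It appears in the thermal area law \cite{wolf}, and
$\cE\le2\|H_{\rm int}\|$ for a bounded coupling.

The maximum in Eq.~(\ref{Cdef}) has a closed form \cite{hayashi}. The
trace there equals $\Tr[X\sqrt{\sigma_B}]$ with
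$X=\Tr_S[\sqrt{\rho_S}\sqrt\rho]\ge0$. The Cauchy--Schwarz inequality
is saturated by $\sigma_B\propto X^2$, so
\begin{equation}
\cC=1-\Tr X^2 .\label{CX}
\end{equation}

The quantity $\cC$ also controls the usual mutual information $I_{SB}$.
For a finite-dimensional bath,
\begin{equation}
-\ln(1-\cC)\le I_{SB}\le h_2(\cC)+\cC\ln(d^2-1),\label{MI}
\end{equation}
with $h_2$ the binary entropy. The left inequality is monotonicity in
the R\'enyi order. For the right one, let $\hat\rho$ be the marginal of
the canonical purification of $\rho$ on $S$ and its mirror copy. Its
entropy is at least $I_{SB}$ \cite{dutta}, and its weight on the
canonical purification of $\rho_S$ is $1-\cC$ \cite{burri}. A state of
dimension $d^2$ with this weight on one vector has entropy at most the
right side of Eq.~(\ref{MI}).

\section{Dynamics without initial correlations}

At $t=0$ we act on $S$ and possibly on a register $R$. The register is
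initially independent of $SB$, never couples to the bath, and has no
dynamics of its own. A preparation is a completely positive map on
$SR$. It is deterministic if it preserves the trace, and otherwise the
result is normalized as in Refs.~\cite{morozov,gao}. Afterwards $SB$
evolves with $H$.

We call two preparations \emph{matched} if they leave $SR$ in the same
state. For such a pair, labeled by $\pm$, we follow
\begin{equation}
D(t)=D\big(\rho^+_{SR}(t),\rho^-_{SR}(t)\big),\qquad D(0)=0 .
\end{equation}
If $\chi=0$, both preparations leave the bath in the state $\rho_B$ and
uncorrelated with $SR$. The total states then coincide, and $D(t)=0$ at
all times. If $\chi\ne0$, two matched deterministic preparations differ
only in their action on $\chi$. Contractivity of the trace norm gives
\begin{equation}
D(t)\le2\delta,\label{upper}
\end{equation}
which is the bound of Ref.~\cite{laine} in this setting.

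Next we choose the pair. Let $R$ have dimension $d$, prepare it in the
state $\rho_S$, and put
\begin{equation}
\gamma=\rho\otimes(\rho_S)_R .
\end{equation}
Let $F$ swap $S$ and $R$. We apply one of the two unitaries
$(I\pm iF)/\sqrt2$ and obtain
\begin{equation}
\gamma^\pm=\tfrac12(\gamma+F\gamma F)\pm\tfrac i2[F,\gamma].
\label{swap}
\end{equation}
The marginal $\rho_S\otimes\rho_S$ commutes with $F$, so the pair is
matched. Both states also have the bath marginal $\rho_B$. Preparing
them requires knowledge of $\rho_S$ only.

For a qubit we also use three pairs without a register. They are given
by the single operators
\begin{equation}
E_{a\pm}=I\pm2i\rho_S\sigma_a,\qquad a=x,y,z.\label{Ea}
\end{equation}
The prepared states $\rho^{a\pm}=E_{a\pm}\rho E_{a\pm}^\dagger/Z_a$
satisfy
\begin{align}
\rho^{a+}-\rho^{a-}&=\frac{4i}{Z_a}
 (\rho_S\sigma_a\rho-\rho\sigma_a\rho_S),\label{qdiff}\\
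Z_a&=1+4\Tr[\rho_S^2\sigma_a\rho_S\sigma_a].\nonumber
\end{align}
The bath trace of Eq.~(\ref{qdiff}) vanishes, so each pair is matched.
Since $\|E_{a\pm}\|\le3$ and $Z_a\ge1$, each preparation can be realized
as a measurement outcome of probability at least $1/9$. For
$\rho_S=I/2$ they are ordinary $\pm\pi/2$ pulses and are deterministic.

\section{Dynamics with initial correlations}

We first express the difference between the two runs of
Eq.~(\ref{swap}) through an equilibrium quantity. Define
\begin{equation}
H_R=-\beta^{-1}\ln(\rho_S)_R,\qquad K=H+H_R,
\end{equation}
so that $\gamma=e^{-\beta K}/Z$. The operator $H_R$ serves only to
select the observable measured on $SR$ at time $t$, namely
$M_t=e^{iH_Rt}Fe^{-iH_Rt}$. We define the signal
\begin{align}
G(t)&=\tfrac12\Tr\big[M_t\big(\rho^+_{SR}(t)-\rho^-_{SR}(t)\big)\big]
 \nonumber\\
&=\tfrac i2\Tr\big(e^{iKt}Fe^{-iKt}[F,\gamma]\big).\label{G}
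\end{align}
Because $\|M_t\|=1$,
\begin{equation}
|G(t)|\le D(t).\label{GD}
\end{equation}

Let $K_n$ and $\gamma_n$ be the eigenvalues of $K$ and $\gamma$ in a
common eigenbasis, and let $\omega_{mn}=K_m-K_n$. In this basis
Eq.~(\ref{G}) reads
$G(t)=\sum_{mn}\gamma_n|F_{mn}|^2\sin\omega_{mn}t$. Combining the terms
$(m,n)$ and $(n,m)$ gives
\begin{equation}
G(t)=\int_0^\infty\sin\omega t\,d\mu(\omega).\label{Gmu}
\end{equation}
Here $\mu$ places the weight $(\gamma_n-\gamma_m)|F_{mn}|^2$ at each
$\omega_{mn}>0$. These weights are positive, because $\gamma$ is
thermal.

The same measure determines $\cE$ and $\cC$. The state $F\gamma F$ has
the marginal $\rho_S\otimes\rho_B$ on $SB$ and the marginal $\rho_S$ on
$R$. Using $\sum_m|F_{mn}|^2=1$, we find
\begin{equation}
\cE=\Tr[K(F\gamma F-\gamma)]=\int_0^\infty\omega\,d\mu(\omega).
\label{Emu}
\end{equation}
The sums converge absolutely by the assumption of finite energy. In
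particular, $\cE=G'(0)$.

To treat $\cC$, write $\rho_S=\sum_ir_i\proj{i}$ and
$\sqrt\rho=\sum_{ij}|i\rangle\langle j|\otimes Y_{ij}$. With the
factors ordered as $S,R,B$,
\begin{align*}
\sqrt\gamma&=\sum_{ij}|i\rangle\langle j|\otimes\sqrt{\rho_S}
 \otimes Y_{ij},\\
F\sqrt\gamma F&=\sum_{kl}\sqrt{\rho_S}\otimes|k\rangle\langle l|
 \otimes Y_{kl}.
\end{align*}
Since $X=\sum_i\sqrt{r_i}\,Y_{ii}$, Eq.~(\ref{CX}) gives
\begin{equation}
\Tr[\sqrt\gamma F\sqrt\gamma F]
=\sum_{ik}\sqrt{r_ir_k}\,\Tr[Y_{ii}Y_{kk}]=1-\cC .\label{skew}
\end{equation}
Thus $\cC$ is the Wigner--Yanase skew information of the swap. In the
eigenbasis of $K$, where
$\gamma_m/\gamma_n=e^{-\beta\omega_{mn}}$, this becomes
\begin{align}
\cC&=\sum_{\omega_{mn}>0}|F_{mn}|^2
 (\sqrt{\gamma_n}-\sqrt{\gamma_m})^2\nonumber\\
&=\int_0^\infty\tanh\frac{\beta\omega}{4}\,d\mu(\omega).\label{Cmu}
\end{align}
We insert the standard integral
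\begin{equation}
\tanh\frac y4=4\int_0^\infty\frac{\sin xy}{\sinh2\pi x}\,dx .
\label{kernel}
\end{equation}
The two integrations can be exchanged, since $|\sin xy|\le xy$ and
$\cE$ is finite. The result is the sum rule
\begin{equation}
\cC=\frac4\beta\int_0^\infty\frac{G(t)}{\sinh(2\pi t/\beta)}\,dt .
\label{sum}
\end{equation}
It determines the correlation with an unknown bath from the temperature
and from measurements on $SR$.

Now we derive the lower bound. Suppose that $\cC>0$ and put
\begin{equation}
\ell=\ln(\beta\cE/\cC),\qquad w=\max_{0\le t\le\beta}|G(t)|.
\end{equation}
Equations (\ref{Emu}) and (\ref{Cmu}) imply $\cC\le\beta\cE/4$, so
$\ell\ge\ln4$. Also $w>0$, because $G'(0)>0$. We bound separately the
parts $t>\beta$ and $t\le\beta$ of Eq.~(\ref{sum}).

The part $t>\beta$ equals $\int Q(\beta\omega)\,d\mu$, where
\begin{equation}
Q(y)=4\int_1^\infty\frac{\sin xy}{\sinh2\pi x}\,dx .
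\end{equation}
For $x\ge1$ we have $\sinh2\pi x\ge e^{2\pi(x-1)}\sinh2\pi$, and
$4/\sinh2\pi<0.015$. Using $|\sin xy|\le xy$ we get
$|Q|\le0.015\,y\,[(2\pi)^{-1}+(2\pi)^{-2}]$. An integration by parts
gives instead $|Q|\le8/(y\sinh2\pi)$. Hence
\begin{equation}
|Q(y)|\le\min(0.003\,y,\;0.03/y).\label{Q}
\end{equation}
We compare this with
\begin{equation}
b(y)=\int_0^1(1-x)\sin xy\,dx=\frac{y-\sin y}{y^2}.
\end{equation}
For $y\le\pi$ we have $b\ge y/6-y^3/120\ge y/12$. For $y\ge\pi$ we have
$b\ge(y-1)/y^2\ge2/(3y)$. Therefore $|Q|\le b/20$ for all $y>0$. As
$\mu$ is positive,
\begin{equation}
\int Q(\beta\omega)\,d\mu\le\frac1{20}\int_0^1(1-x)G(\beta x)\,dx
\le\frac w{40}.\label{tail}
\end{equation}

For $t\le\beta$, Eqs.~(\ref{Gmu}) and (\ref{Emu}) give
$|G(t)|\le\min(\cE t,w)$. We split the integral at $t_0=w/\cE$ and use
$\sinh x\ge x$ below $t_0$. This part is then at most
\begin{equation}
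\frac{2w}{\pi}+\frac{4w}{\beta}\int_{t_0}^\infty
\frac{dt}{\sinh(2\pi t/\beta)}
=\frac{2w}\pi\Big[1+\ln\coth\frac{\pi t_0}\beta\Big].
\end{equation}
We add Eq.~(\ref{tail}) and use $\coth x\le1+1/x$ and $\pi/80<0.04$ to
obtain
\begin{equation}
\frac\pi2\,\cC\le w\Big[1.04+\ln\Big(1+\frac{\beta\cE}{\pi w}\Big)\Big].
\label{cert}
\end{equation}

It remains to solve for $w$. The right side of Eq.~(\ref{cert})
increases with $w$, while the square bracket decreases. At
$w_0=\cC/\ell$ the argument of the logarithm is
\[
1+\frac{\ell e^\ell}\pi\le e^\ell\Big(\frac14+\frac\ell\pi\Big)
\le\frac{\ell e^\ell}2,
\]
where both steps use $\ell\ge\ln4$. The bracket at $w_0$ is thus at most
$\ell+\ln\ell+0.35$. Since $\ln(\ell/2)\le\ell/2-1$, this is at most
$3\ell/2+0.05$, which is less than $\pi\ell/2$. So Eq.~(\ref{cert})
fails at $w_0$, and $w>w_0$. We may then replace the bracket by its
bound at $w_0$. Together with Eq.~(\ref{GD}), this proves our main
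result,
\begin{equation}
\boxed{\;\max_{0\le t\le\beta}D(t)\ge
\frac\pi2\,\frac{\cC}{\ell+\ln\ell+0.35}\ge\frac{\cC}{\ell}\;}
\label{main}
\end{equation}
for the pair (\ref{swap}) and every Hamiltonian of Sec.~II with a
correlated Gibbs state.

Next we remove the register for a qubit. With $\sigma_0=I$ we have
$F=\frac12\sum_a\sigma_a\otimes\sigma_a$, summed over $a=0,x,y,z$. Let
$u=\rho_S^{-it/\beta}$. As $F$ commutes with $u\otimes u$,
\[
M_t=\tfrac12\sum_aO_a\otimes\sigma_a,\qquad O_a=u^\dagger\sigma_au .
\]
The identity $\Tr_R[A_RF]=A_S$ gives
\[
\Tr_R\big((\sigma_a)_R[F,\gamma]\big)
=\rho_S\sigma_a\rho-\rho\sigma_a\rho_S .
\]
We substitute these two relations in Eq.~(\ref{G}). The term $a=0$
vanishes, and Eq.~(\ref{qdiff}) turns the others into
\begin{equation}
G(t)=\frac1{16}\sum_{a=x,y,z}Z_a
\Tr\big[O_a\big(\rho_S^{a+}(t)-\rho_S^{a-}(t)\big)\big].
\end{equation}
Let $r$ be the length of the Bloch vector of $\rho_S$. From
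$\sum_{a=x,y,z}\sigma_a\rho_S\sigma_a=2I-\rho_S$ we get
$\sum_aZ_a=6+r^2$. Hence
\begin{equation}
\max_aD\big(\rho_S^{a+}(t),\rho_S^{a-}(t)\big)\ge\frac8{6+r^2}\,|G(t)|.
\label{qubit}
\end{equation}
The signal can therefore be measured on the qubit alone. One of the
three pairs (\ref{Ea}) obeys Eq.~(\ref{main}) with the extra factor
$8/(6+r^2)\ge8/7$.

We close this section with four consequences. First, the bound can be
written in terms of $\delta$. By Eq.~(\ref{skew}), the canonical
purifications of $\gamma$ and $F\gamma F$ have overlap $1-\cC$. Their
marginals on $SB$ are $\rho$ and $\rho_S\otimes\rho_B$, so
$\delta^2\le1-(1-\cC)^2\le2\cC$. Since $\cC/\ell$ increases with $\cC$,
\begin{equation}
\frac{\delta^2}{2\ln(2\beta\cE/\delta^2)}\le
\max_{0\le t\le\beta}D(t)\le2\delta .\label{two}
\end{equation}

Second, a null result now carries information. Suppose the signal stays
small up to $t=\beta$. Then Eq.~(\ref{cert}) bounds $\cC$ from above,
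and Eq.~(\ref{MI}) bounds $I_{SB}$. A rough upper estimate of $\cE$ is
enough, since it enters through a logarithm.

Third, no dynamical map can be accurate to better than $\cC/(2\ell)$
over the whole interval $0\le t\le\beta$. Any rule, linear or not, that
predicts $\rho_{SR}(t)$ from $\rho_{SR}(0)$ gives one prediction for
both runs. It must miss one of them by at least $D(t)/2$.

Fourth, a shorter observation time $\tau\le\beta$ costs at most a
linear factor. The proof of Eq.~(\ref{main}) applies with $\tau$ in
place of $\beta$ and with $\cC_\tau=\int\tanh(\tau\omega/4)\,d\mu$ in
place of $\cC$. Concavity gives $\cC_\tau\ge(\tau/\beta)\cC$, so
$\ln(\tau\cE/\cC_\tau)\le\ell$ and
\begin{equation}
\max_{0\le t\le\tau}D(t)\ge\frac\tau\beta\,\frac{\cC}{\ell}.
\label{short}
\end{equation}

\section{Exactly solvable examples}

We begin with the dephasing models (\ref{deph}). In both of them $h^+$
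and $h^-$ are unitarily equivalent. Hence
$\rho=\sum_\pm p_\pm\proj{\pm}\otimes\rho_B^\pm$, with
$p_\pm\propto e^{\mp\beta\omega_0/2}$ and
$\rho_B^\pm\propto e^{-\beta h^\pm}$. Up to a constant, $H_R$ is the
operator $\omega_0S_z$ of the register. The swap does nothing when $S$
and $R$ are in the same basis state, and otherwise it changes the bath
Hamiltonian from $h^\pm$ to $h^\mp$. Equation (\ref{G}) becomes
\begin{equation}
G=p_+p_-\,{\rm Im}(f_+-f_-),\quad
f_\pm=\Tr[\rho_B^\pm e^{ih^-t}e^{-ih^+t}].
\end{equation}
These traces are known \cite{morozov,gao}. For bosons,
$f_\pm=e^{-\Gamma\pm i\Theta}$ with
\begin{align}
\Gamma(t)&=\sum_k\frac{g_k^2}{\omega_k^2}
 \coth\frac{\beta\omega_k}2\,(1-\cos\omega_kt),\nonumber\\
\Theta(t)&=\sum_k\frac{g_k^2}{\omega_k^2}\sin\omega_kt .
\end{align}
For spins, with $\Omega_k=(\omega_k^2+g_k^2)^{1/2}$ and
$m_k=\tanh(\beta\Omega_k/2)$,
\begin{equation}
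f_\pm=\prod_k\Big[1-\frac{g_k^2}{\Omega_k^2}
(1-\cos\Omega_kt\mp im_k\sin\Omega_kt)\Big].
\end{equation}
Writing $f_\pm=Ae^{\pm i\Theta}$ in both cases, we have
\begin{equation}
G(t)=2p_+p_-A(t)\sin\Theta(t).
\end{equation}
The trace distance found in Ref.~\cite{gao} is $|A\sin\Theta|$ times a
constant set by the preparation. It is thus proportional to $|G|$, and
$G$ extends it to arbitrary Hamiltonians.

Equation (\ref{CX}) gives $\cC=2p_+p_-(1-\mathcal{A})$, where
$\mathcal{A}=\Tr[(\rho_B^+)^{1/2}(\rho_B^-)^{1/2}]=f_-(-i\beta/2)$. For
bosons and spins, respectively,
\begin{align}
\mathcal{A}&=\exp\Big[-\sum_k\frac{g_k^2}{\omega_k^2}
 \tanh\frac{\beta\omega_k}4\Big],\label{Ab}\\
\mathcal{A}&=\prod_k\Big[1-\frac{g_k^2}{\Omega_k^2}
 \Big(1-{\rm sech}\frac{\beta\Omega_k}2\Big)\Big].
\end{align}
As a check, for a single bath spin the sum rule (\ref{sum}) reduces to
the identity
\begin{equation}
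\tanh y\,\tanh(y/2)=1-{\rm sech}\,y .\label{ident}
\end{equation}

Next we ask whether control of the qubit can enlarge the signal in the
boson bath. After any matched deterministic pair we allow the same
arbitrary protocol on $SR$ in both runs. It may contain bang-bang
pulses \cite{viola}, continuous driving, and recorded measurements with
feedback. By enlarging $R$ we can take the protocol to be unitary.

The state $\rho_B^\pm$ is the free thermal state displaced by
$\mp g_k/(2\omega_k)$ in each mode. We remove the freely evolving
displacement $\mp g_ke^{-i\omega_kt}/(2\omega_k)$ by a time-dependent
unitary on the bath, which does not affect $SR$. In the two cases the
bath then starts in the same state, and the Hamiltonians are
$H\mp\dot\Theta(t)S_z$, up to a scalar and the common control terms.
Their difference has norm $|\dot\Theta|$. By Duhamel's formula, for a
common input state of $SR$ the two outputs differ by at most
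$\int_0^t|\dot\Theta|\,dt'$ in trace distance. Moreover,
\[
\chi=p_+p_-\big(\proj{+}-\proj{-}\big)\otimes(\rho_B^+-\rho_B^-).
\]
Each run therefore ends within $2p_+p_-\int_0^t|\dot\Theta|\,dt'$ of
the state it would reach from $\rho_S\otimes\rho_B$. That state is the
same for both runs, so
\begin{equation}
D(t)\le4p_+p_-\int_0^t|\dot\Theta(t')|\,dt'\label{control}
\end{equation}
under any control.

Take $\omega_0=0$, and at fixed $t$ pass to the Ohmic continuum
$\sum_kg_k^2\delta(\omega-\omega_k)\to\alpha\omega e^{-\omega/\Lambda}$.
Then $\Theta=\alpha\arctan\Lambda t$ is monotonic, and
Eq.~(\ref{control}) gives $D(t)\le\pi\alpha/2$ for every $t$. We also
have $\cE=G'(0)=\alpha\Lambda/2$. From Eq.~(\ref{Ab}),
$-\ln\mathcal{A}=\alpha[\ln\beta\Lambda+O(1)]$ for large
$\beta\Lambda$. Now let $\Lambda\to\infty$ with
$\alpha=c/\ln\beta\Lambda$ and $c>0$ fixed. Then
$\cC\to(1-e^{-c})/2$ and $\ell/\ln\beta\Lambda\to1$, so
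\begin{equation}
\sup_tD(t)\le\frac{\pi c}{2\ell}\,[1+o(1)].
\end{equation}
The correlation stays finite while every such signal falls as $1/\ell$.
No control can therefore remove the logarithm in Eq.~(\ref{main}). The
correlation accumulates over many decades of frequency, as in the
orthogonality catastrophe \cite{anderson}, while the phase function
stays of order $\alpha$.

A single mode of frequency $\omega$ shows that the square in
Eq.~(\ref{two}) is needed. Let $g\to0$ with the other parameters fixed.
In the states $\rho_B^\pm$ the quadrature $a+a^\dagger$ is Gaussian,
with mean $\mp g/\omega$ and fixed variance. So $\delta$ is at least of
order $g$. On the other hand $\cE=O(g^2)$, and Eq.~(\ref{control})
gives $D(t)\le\beta g^2/\omega$ for $t\le\beta$.

Finally we show that the constant and the time scale are optimal. Let
$d=2^n$, and let $\sigma_a$ run over the $d^2-1$ Pauli strings other
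than the identity. The bath has a finite basis $|a,\epsilon\rangle$
and exerts a static field,
\begin{equation}
H=\sum_{a,\epsilon}\Big(\frac\epsilon2\sigma_a+v_\epsilon\Big)
\otimes\proj{a,\epsilon}.\label{static}
\end{equation}
Given a probability distribution $q(\epsilon)=q(-\epsilon)$, we choose
$e^{-\beta v_\epsilon}=q(\epsilon)/\cosh(\beta\epsilon/2)$. Let
$\langle\cdot\rangle$ denote the average over $q$ and over uniform $a$,
and put $m=\tanh(\beta\epsilon/2)$. Then
\[
\rho=\big\langle d^{-1}(I-m\sigma_a)\otimes\proj{a,\epsilon}\big\rangle,
\qquad\rho_S=I/d .
\]
Equation (\ref{CX}) and the definition of $\cE$ give
\begin{equation}
\cC=\tfrac12\big\langle1-{\rm sech}(\beta\epsilon/2)\big\rangle,
\qquad\cE=\tfrac12\langle m\epsilon\rangle .
\end{equation}

Any deterministic preparation, with any register, is an isometry $V$
from $S$ to $SRR'$ followed by the trace over $R'$. Before that trace,
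the contribution of $\chi$ to the local state at time $t$ is
\[
\Delta=-\frac1d\big\langle m\,e^{-i\epsilon t\sigma_a/2}\,
V\sigma_aV^\dagger\,e^{i\epsilon t\sigma_a/2}\big\rangle .
\]
Since $m$ is odd in $\epsilon$, only the odd part of the conjugation
survives the average. With
$\theta(t)=\frac12\langle m\sin\epsilon t\rangle$ we find
\begin{align}
\Delta&=\frac{i\theta}{d(d^2-1)}\sum_a[\sigma_a,V\sigma_aV^\dagger]
 \nonumber\\
&=\frac{i\theta d}{d^2-1}\,(V_0V_1^\dagger-V_1V_0^\dagger).
\end{align}
Here $V_0=d^{-2}(V+\sum_a\sigma_aV\sigma_a)$ and $V_1=V-V_0$. The map
$V\mapsto V_0$ is an orthogonal projection in the Hilbert--Schmidt
product. Hence $2\|V_0\|_2\|V_1\|_2\le\|V\|_2^2=d$, and
$\|\Delta\|_1\le d^2|\theta|/(d^2-1)$. The trace over $R'$ does not
increase this norm. For a matched pair the contributions of
$\rho_S\otimes\rho_B$ cancel, so
\begin{equation}
D(t)\le\frac{d^2}{d^2-1}\,|\theta(t)|\label{all}
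\end{equation}
for every matched deterministic pair.

First choose $\epsilon=\pm1/\beta$. Then $\cC$ and $\ell$ are fixed
positive numbers, while Eq.~(\ref{all}) gives $D(t)\le t/(3\beta)$. A
time of order $\beta$ is thus necessary, and the factor $\tau/\beta$ in
Eq.~(\ref{short}) is of the right order.

Next choose $N$ field strengths. For $k=1,\dots,N$ let
\[
c_k=\frac1k-\frac1{N+1},\qquad L=\sum_kc_k=\ln N+O(1).
\]
Let $|\epsilon|=kL/\beta$ with probability $\kappa c_k/\tanh(kL/2)$.
Normalization gives $\kappa L\to1$ as $N\to\infty$. Using
Eq.~(\ref{ident}) and $\sum_kkc_k=N/2$, we obtain
\begin{align}
\cC&=\frac\kappa2\sum_kc_k\tanh\frac{kL}4\to\frac12,\qquad
\beta\cE=\frac{\kappa LN}4,\nonumber\\
\theta(t)&=\frac\kappa2\sum_kc_k\sin\frac{kLt}\beta .
\end{align}
In particular $\ell/L\to1$. The sum $\sum_kc_k\sin kx$ is a Fej\'er mean
of the sawtooth function $(\pi-x)/2$ on $(0,2\pi)$. The Fej\'er kernel
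is nonnegative and normalized, so the modulus of this sum is at most
$\pi/2$. Thus $|\theta|\le\pi\kappa/4$, and Eq.~(\ref{all}) gives
\begin{equation}
\sup_{t\ge0}D(t)\le\frac{d^2}{d^2-1}\,\frac\pi2\,\frac{\cC}{\ell}\,
[1+o(1)].\label{sharp}
\end{equation}
Taking $d$ large shows that the constant $\pi/2$ in Eq.~(\ref{main})
cannot be increased, even if all times and all matched deterministic
pairs are allowed. For $d=2$ the constant in Eq.~(\ref{sharp}) is
$2\pi/3$. This equals the constant guaranteed by Eq.~(\ref{qubit}) at
$r=0$. For an unpolarized qubit, plain $\pm\pi/2$ pulses are therefore
asymptotically optimal in the worst case over baths.

\section{Conclusion}

We extended the growth of the trace distance found in solvable
dephasing models to every finite-dimensional system in equilibrium with
a bath. The sum rule (\ref{sum}) gives the amount of initial
correlation from a local signal. The bound (\ref{main}) shows that this
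signal must appear within the thermal time, however large the bath is.
The trace distance witness thus bounds equilibrium correlation from
both sides. The logarithmic loss is unavoidable, and it occurs already
in the Ohmic dephasing model under arbitrary control.

The results require the state before preparation to be the Gibbs state
of the Hamiltonian that drives the later evolution. Some such link is
necessary, since general correlations can remain undetected
\cite{sargolzahi}. Our preparations use a register or, for a polarized
qubit, postselection. We leave open whether deterministic operations on
the system alone always obey a comparable bound.

\end{document}
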